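\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}
\newenvironment{proofof}[1]{\medskip\noindent\emph{Proof of #1.}\ }{\hfill\qed\medskip}
\spnewtheorem*{colprob}{$k$-matroid intersection coloring}{\bfseries}{\rmfamily}

\title{Coloring Multi-Matroid Intersections\\ Below the Greedy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that if each of $k$ matroids on a common ground set can be covered by $\Delta$
independent sets, then the ground set can be covered by
$\bigl(k-\frac{k-1}{2k-1}\bigr)\Delta+O_k(\Delta^{2/3})$ common independent sets. The
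error term does not depend on the size of the ground set. The best previous bound for
general $k$ was $(2k-1)\Delta$. Aharoni, Berger, Guo, and Kotlar conjectured the bound
$k\Delta$, and also the stronger bound $(k-1)\Delta+1$. For large $\Delta$, our result
proves the first conjecture and covers almost half of the distance to the second, which
remains open.

The proof builds on the iterative refinement method of Linhares, Olver, Swamy, and
Zenklusen. We let the capacity of each refined constraint float with the fractional
solution, and we split a matroid only when both parts have the same density. This makes
a Caro--Wei type potential available for arbitrary matroids. A second use of refinement
ensures that the uncolored elements become sparser in all matroids at once.
\end{abstract}

\section{Introduction}

Covering a matroid by independent sets is a classical and well-understood problem. Let
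$M$ be a matroid with ground set $N_M$ and rank function $r_M$. All matroids in this paper
are finite and loopless. The \emph{chromatic number} $\chi(M)$ is the least number of
independent sets that cover $N_M$, and a theorem of Edmonds~\cite{Edm65} states that
\begin{equation}\label{eq:edmonds}
\chi(M)=\max_{\emptyset\ne S\subseteq N_M}\bigl\lceil |S|/r_M(S)\bigr\rceil .
\end{equation}
Much less is known when the covering sets must be independent in several matroids.

\begin{colprob}
Given matroids $M_1,\dots,M_k$ on a ground set $N$, cover $N$ by as few common independent
sets as possible. We denote the optimum by $\chi(M_1,\dots,M_k)$ and compare it with
$\Delta=\max_i\chi(M_i)$.
\end{colprob}

For partition matroids, this is the problem of edge-coloring a $k$-partite hypergraph of
maximum degree $\Delta$. The greedy algorithm then uses at most $k\Delta$ colors, and
truncated projective planes with repeated edges show that $(k-1)\Delta$ colors can be
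necessary when $k-1$ is a prime power. For general matroids, Aharoni and
Berger~\cite{AB06} proved the bound $2\Delta$ for $k=2$, which Berger and Guo~\cite{BG25}
sharpened to $\chi(M_1)+\chi(M_2)$. Aharoni, Berger, Guo, and Kotlar~\cite{ABGK25} proved
the bound $(2k-1)\Delta$ for all $k$, and made two conjectures:
\begin{align}
\chi(M_1,\dots,M_k)&\le k\Delta, \tag{A}\label{conjA}\\
\chi(M_1,\dots,M_k)&\le (k-1)\Delta+1. \tag{B}\label{conjB}
\end{align}
The coefficient $k$ is a barrier for the known approaches. It is what the greedy
algorithm guarantees for partition matroids. Moreover, the proofs
in~\cite{AB06,ABGK25} bound a topological expansion parameter, and this parameter can be
as large as $k\Delta$~\cite{ABGK25}.

\subsubsection*{Our results.}
We pass this barrier for arbitrary matroids and every $k\ge2$. Let
\[
\alpha_k=k-\frac{k-1}{2k-1}.
\]

\begin{theorem}\label{thm:color}
For any matroids $M_1,\dots,M_k$ on a common ground set,
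\[
\chi(M_1,\dots,M_k)\le \alpha_k\Delta+O_k(\Delta^{2/3}),
\]
where the implied constant depends only on $k$.
\end{theorem}

In particular, \eqref{conjA} holds, with linear room to spare, once $\Delta$ is large in
terms of $k$. We do not prove \eqref{conjB}: our coefficient exceeds $k-1$ by
$k/(2k-1)$. The theorem is an existence statement, and we make no claim about running
times.

We color in batches. A batch must be independent in all matroids, and its removal must
lower the ratio in \eqref{eq:edmonds} for every dense set of every matroid. The second
requirement consists of exponentially many constraints, which we express as follows. For
$\lambda\ge0$, a vector $a\ge0$ is \emph{$\lambda$-light} in $M$ if
\[
a(S)\le\lambda\, r_M(S)\qquad\forall S\subseteq N_M,
\]
where $a(S)=\sum_{e\in S}a_e$. The $1$-light vectors on $N_M$ form the matroid polytope
$P(M)$. A set is $\lambda$-light if its indicator vector is; this is the notion of
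approximate independence used in~\cite{LOSZ20}. A \emph{$k$-system} on $N$ is a finite
family of matroids on subsets of $N$ such that each element lies in at most $k$ of the
ground sets. We write $\one$ for the all-ones vector and $\one_S$ for the indicator
vector of $S$.

Our main technical result rounds a point of the natural relaxation, scaled down by a
factor less than $k$, with only a constant additive error in the lightness of what is
left behind.

\begin{theorem}\label{thm:round}
For every $k\ge2$ there is a constant $C_k$ with the following property. Let
$0<\eps\le1$ and $\alpha=\alpha_k+\eps$. Let $M_1,\dots,M_k$ be matroids on $N$, and let
$x\in P(M_1)\cap\dots\cap P(M_k)$. Let $\cS$ be a $k$-system on $N$ such that
$\one-x/\alpha$ is $\lambda_M$-light in each $M\in\cS$. Then there is a set $I\subseteq N$
such that
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item $I$ is independent in $M_1,\dots,M_k$; and
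\item $N\setminus I$ is $(\lambda_M+C_k/\eps)$-light in each $M\in\cS$.
\end{enumerate}
\end{theorem}

The same technique gives the following lemma, which we use to form batches. Both
statements are proved in Section~\ref{sec:technique}.

\begin{lemma}\label{lem:split}
Let $M_1,\dots,M_k$ be matroids on $N$ with $\chi(M_i)\le\Delta$, and let $m\ge1$ be an
integer. Then $N$ has a partition $N_1,\dots,N_m$ in which every part is
$(\Delta/m+2k)$-light in every $M_i$.
\end{lemma}

Theorem~\ref{thm:color} follows quickly.

\begin{proofof}{Theorem~\ref{thm:color}}
Let $c(\Delta)$ be the largest value of $\chi(M_1,\dots,M_k)$ over all instances with
$\chi(M_i)\le\Delta$ for every $i$. Intersecting $k$ separate colorings shows that
$c(\Delta)\le\Delta^k$.

Consider such an instance with $\Delta$ large. Put $m=\lceil\Delta^{2/3}\rceil$,
$\eps=\Delta^{-1/3}$, $\alpha=\alpha_k+\eps$, and $Q=\Delta/m+2k$. Take the partition of
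Lemma~\ref{lem:split}, and let $M_i^*$ be the direct sum of the restrictions
$M_i|N_1,\dots,M_i|N_m$. The vector $x=\one/Q$ lies in each $P(M_i^*)$. By
\eqref{eq:edmonds}, the vector $\one-x/\alpha$ is $\lambda$-light in each $M_i$, where
\[
\lambda=\Delta-\frac{\Delta}{\alpha Q}
\le\Delta-\frac{m}{\alpha_k}\Bigl(1-\frac{2km}{\Delta}-\eps\Bigr)
=\Delta-\frac{m}{\alpha_k}+O_k(\Delta^{1/3}).
\]
Apply Theorem~\ref{thm:round} to $M_1^*,\dots,M_k^*$ and $x$, with
$\cS=\{M_1,\dots,M_k\}$. The resulting set $I$ is the union of the $m$ sets $I\cap N_g$,
each of which is independent in $M_1,\dots,M_k$. By (ii) and \eqref{eq:edmonds}, the
restriction of each $M_i$ to $N\setminus I$ has chromatic number at most
\[
\Delta'=\bigl\lfloor\Delta-m/\alpha_k+b\,\Delta^{1/3}\bigr\rfloor ,
\]
where $b$ depends only on $k$. Hence $c(\Delta)\le m+c(\Delta')$.

If $\Delta\ge\Delta_0(k)$, then $\Delta'\ge1$ and $\Delta-\Delta'\ge\Delta^{2/3}/(2k)$. By
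concavity, this gives $\Delta^{2/3}-(\Delta')^{2/3}\ge\Delta^{1/3}/(3k)$. Choose
$C\ge\max\{3k^2b,\Delta_0^k\}$. The bound $c(\Delta)\le\alpha_k\Delta+C\Delta^{2/3}$ holds
for $\Delta<\Delta_0$, and for larger $\Delta$ it follows by induction:
\[
c(\Delta)\le m+\alpha_k\Delta'+C(\Delta')^{2/3}
\le\alpha_k\Delta+C\Delta^{2/3}+\Bigl(kb-\frac{C}{3k}\Bigr)\Delta^{1/3}.
\]
The last term is nonpositive.
\end{proofof}

\subsubsection*{Related work and connections.}
Iterative refinement is due to Linhares, Olver, Swamy, and Zenklusen~\cite{LOSZ20}. They
split a matroid along a tight set into a restriction and a contraction, and drop the
parts that have become small. This yields a basis of one matroid that is approximately
independent in the others, and a $2$-approximation for weighted $3$-matroid intersection.
Lemma~\ref{lem:steer} below is an additive form of their method, with a dropping rule in
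the style of Beck and Fiala~\cite{BF81}.

The closest work on coloring is by Arndt, Moseley, Pruhs, Swamy, and
Zlatin~\cite{AMPSZ26}. They use the algorithm of~\cite{LOSZ20} to find a
$k(k-1)\Delta$-coloring in polynomial time. For $k=2$, they also obtain $(1+\eps)\Delta$
colors when $\Delta\ge C\eps^{-5}\log|N|$, which is better than
Theorem~\ref{thm:color} in that range. We borrow from them the plan of removing batches
of common independent sets while tracking the density of the remainder. For hypergraphs,
this plan goes back to Pippenger and Spencer~\cite{PS89}. Adamczyk et al.~\cite{AAMPZ26}
follow it to obtain an $O(k)$-approximation when $\Delta$ is sufficiently large.

Coefficients below $k$ were known in two related settings. For the \emph{fractional}
problem, the coefficient $k-1+1/k$ was proved by F\"uredi, Kahn, and Seymour~\cite{FKS93}
for hypergraphs, and by Cong and Zhao~\cite{CZ26} for matroids. As in their proofs, our
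gain over $k$ comes from the sparsity of extreme points. For \emph{hypergraphs},
Frederickson, Hao, and Kelly~\cite{FHK26} improved the greedy bound, and the proof of the
Alon--Kim conjecture by Qiao, Lu, and Song~\cite{QLS26} gives $(k-1+1/k+o(1))\Delta$
colors. For partition matroids, that bound is stronger than ours when $k\ge2$ is fixed
and $\Delta$ is large.

Our potential is modeled on the Caro--Wei bound~\cite{Caro79,Wei81} and on its use for
hypergraph matchings by Anegg, Angelidakis, and Zenklusen~\cite{AAZ21}. We move mass
between two elements at a time, as in the proof of Motzkin and Straus~\cite{MS65} and in
pipage rounding~\cite{CCPV11}. The rescaling in Section~\ref{sec:rescale} is analogous to
Wilf's eigenvalue bound~\cite{Wilf67}, and uses the principal partition of a
matroid~\cite{Fuj80}. The main new point is that the density of an element in a general
matroid can be made a \emph{linear} function of the fractional solution along each move,
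provided that we split at the right moments and never undo a split.

\section{Our rounding technique}\label{sec:technique}

We first isolate the use of refinement that protects the system $\cS$. The proof of
Theorem~\ref{thm:round} then has three phases: we make the support of $x$ sparse, rescale
the resulting vector, and round it.

\subsection{Matroid refinement}

By a \emph{proper flat} of $M$ we mean a flat $F$ with $\emptyset\ne F\ne N_M$. To
\emph{split} $M$ along $F$ is to replace it by the restriction $M|F$ and the contraction
$M/F$. Both are loopless, because $F$ is a flat. The following lemma is a scaled form of
two lemmas of~\cite{LOSZ20}; see Appendix~\ref{app} for the proof.

\begin{lemma}\label{lem:refine}
Let $F$ be a proper flat of $M$, and let $a\ge0$.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item If $a$ is $\lambda$-light in $M|F$ and in $M/F$, then it is $\lambda$-light in $M$.
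\item If $a$ is $\lambda$-light in $M$ and $a(F)=\lambda r_M(F)$, then it is
$\lambda$-light in $M|F$ and in $M/F$.
\end{enumerate}
\end{lemma}

A \emph{refinement} of a $k$-system is obtained by repeatedly splitting matroids and
deleting elements, where matroids that become empty are discarded. We call its members
\emph{pieces}. These operations do not change the number of matroids containing a
surviving element, so at most $k|N|$ splits can occur. By Lemma~\ref{lem:refine}(i) with
$\lambda=1$, a set of surviving elements that is independent in every piece is
independent in every original matroid. Note also that lightness of a nonnegative vector
only needs to be checked on flats.

\subsection{Steering a walk by refinement and relaxation}

We will meet three procedures that move a vector along line segments and have many
directions to choose from. We treat them together.

A \emph{$K$-walk} on $N$ maintains a vector $a\in\R^N_{\ge0}$ and a set $L\subseteq N$ of
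\emph{live} elements. The set $L$ can only shrink, and the walk ends when $L=\emptyset$.
Each round runs as follows.
\begin{itemize}
\item The walk offers a vector space $W$ with $\dim W\ge|L|/K$, and a linear map
$w\mapsto\dot a(w)$ from $W$ to the vectors supported on $L$.
\item A controller picks a nonzero $w\in W$, and the walk names a limit
$t_w\in(0,\infty)$ such that $a+t_w\dot a(w)\ge0$.
\item The controller picks $t\in(0,t_w]$, and $a$ becomes $a+t\,\dot a(w)$.
\end{itemize}
The vector $a$ changes in no other way. We require that, whatever the controller does,
only finitely many rounds have $t=t_w$.

\begin{lemma}\label{lem:steer}
Let $\cS$ be a $k$-system on $N$, and consider a $K$-walk whose initial vector is
$\lambda_M$-light in each $M\in\cS$. The controller can make the walk end at a vector $a$
such that the coordinatewise minimum $\min\{a,\one\}$ is $(\lambda_M+kK)$-light in each
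$M\in\cS$.
\end{lemma}

\begin{proof}
The controller starts with $\cK=\cS$ and repeats the following steps.
\begin{enumerate}[label=\arabic*.,leftmargin=2em]
\item \emph{(Refinement.)} While some $M\in\cK$ has a proper flat $F$ with
$a(F)=\lambda_Mr_M(F)$, split $M$ along $F$. Both parts inherit the value $\lambda_M$.
\item \emph{(Relaxation.)} Remove from $\cK$ every $M$ with $|N_M\cap L|\le kK$. If
$L=\emptyset$, stop.
\item Pick a nonzero $w\in W$ such that $\dot a(w)$ sums to zero on $N_M$ for all
$M\in\cK$.
\item Pick the largest $t\le t_w$ for which $a+t\,\dot a(w)$ is $\lambda_M$-light in all
$M\in\cK$.
\end{enumerate}
By Lemma~\ref{lem:refine}(ii), $a$ is always $\lambda_M$-light in each $M\in\cK$. After
step~2, every piece in $\cK$ has more than $kK$ live elements, and every element lies in
at most $k$ pieces. Thus $|\cK|<|L|/K\le\dim W$, and step~3 is possible. In step~4 we have
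$t>0$, because all proper flats are slack and $a(N_M)$ does not change. If $t<t_w$, then a
proper flat has become tight, and a split follows. Hence the walk ends, and by then all
pieces have been removed.

Let $\bar a=\min\{a,\one\}$ for the final vector $a$. Consider a piece $M$, and let $a'$
and $L'$ be the vector and the live set at the time of its removal. We have
$\bar a_e\le a'_e$ for $e\notin L'$, and $\bar a_e\le1\le a'_e+1$ for $e\in L'$. Every
nonempty $T\subseteq N_M$ has rank at least $1$, so
\[
\bar a(T)\le a'(T)+kK\le(\lambda_M+kK)\,r_M(T).
\]
Undoing the splits with Lemma~\ref{lem:refine}(i) gives the claim.\qed
\end{proof}

\begin{proofof}{Lemma~\ref{lem:split}}
We work on $N\times\{1,\dots,m\}$, with the $k$-system that has a copy of each $M_i$ on
each set $N\times\{g\}$. The constant vector $a=\one/m$ is $(\Delta/m)$-light in these
matroids. Let the live coordinates be those strictly between $0$ and $1$. Let $W$ consist
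of the vectors $w$ supported on $L$ with $\sum_gw_{(e,g)}=0$ for all $e\in N$. Put
$\dot a(w)=w$, and let $t_w$ be the first time at which a live coordinate reaches $0$
or~$1$.

The equations $\sum_ga_{(e,g)}=1$ are preserved. So an element with one live coordinate
has at least two, and $\dim W\ge|L|/2$. This is therefore a $2$-walk. It ends at the
indicator vector of a partition, and Lemma~\ref{lem:steer} gives the required bound.
\end{proofof}

For the rest of this section, we fix the data of Theorem~\ref{thm:round} and put
$\beta=1+\eps$.

\subsection{Making the support sparse}

For a system $\cR$ and a set $Z$, let $\gamma_\cR(Z)$ be the number of pieces of $\cR$
whose ground sets meet $Z$.

\begin{lemma}\label{lem:sparse}
There are a vector $y\in[0,1]^N$ with support $B$, and a refinement $\cR$ of
$\{M_1,\dots,M_k\}$ on the ground set $B$, such that
\begin{enumerate}[label=(\roman*),leftmargin=2em]
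\item $y$ is $1$-light in every piece of $\cR$;
\item $|Z|\le\beta\,\gamma_\cR(Z)$ for all $Z\subseteq B$; and
\item $\one-y/\alpha$ is $(\lambda_M+2k/\eps)$-light in each $M\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define a walk with $a=\one-y/\alpha$. Initially $y=x$, $\cR=\{M_1,\dots,M_k\}$,
$L=\supp(x)$, and $B=\emptyset$. At the start, and after each round, the walk does the
following.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item While some piece $M$ has a proper flat $F$ with $y(F)=r_M(F)$, split $M$ along $F$.
\item Remove from $L$ all elements with $y_e=0$.
\item Let $S$ be an inclusionwise minimal maximizer of $|S|-\beta\gamma_\cR(S)$ over
$S\subseteq L$. Add $L\setminus S$ to $B$, and replace $L$ by $S$.
\end{enumerate}
If $L\ne\emptyset$, the walk offers the space $W$ of vectors $w$ supported on $L$ with
$w(N_M)=0$ for all $M\in\cR$. The vector $y$ moves to $y+tw$, so $\dot a(w)=-w/\alpha$.
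The limit $t_w$ is the largest $t$ for which $y+tw$ is nonnegative and $1$-light in every
piece. It is positive by (a) and (b), and finite because $w$ has a negative coordinate.
Property (i) holds throughout, by Lemma~\ref{lem:refine}(ii). In particular
$0\le y\le\one$, and so $0\le a\le\one$. A round with $t=t_w$ is followed by a split in
(a) or a removal in (b), so there are finitely many such rounds.

If $L\ne\emptyset$ after (c), then minimality gives $|L|-\beta\gamma_\cR(L)>0$. Hence
\[
\dim W\ge|L|-\gamma_\cR(L)\ge(1-1/\beta)|L|\ge\eps|L|/2 .
\]
So we have a $(2/\eps)$-walk, and Lemma~\ref{lem:steer} yields (iii).

For (ii), we show that the following invariant holds:
\[
|Z|\le\beta\cdot\#\{\text{pieces that meet $Z$ but not $L$}\}\qquad\forall Z\subseteq B.
\]
Splitting pieces and shrinking $L$ cannot decrease the right-hand side. It remains to
check the elements added to $B$ in (c). Let $Z=Z_1\cup Z_2$, where $Z_1$ lies in the old
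set $B$ and $Z_2\subseteq L\setminus S$. Comparing $S$ with $S\cup Z_2$ shows that $|Z_2|$
is at most $\beta$ times the number of pieces that meet $Z_2$ but not $S$. All these
pieces meet $L$, so none of them is counted in the old bound for $Z_1$. Adding the two
bounds gives the invariant for $Z$.

At the end, $L=\emptyset$ and $B=\supp(y)$. We delete the elements outside $B$, and the
invariant becomes (ii).\qed
\end{proof}

\subsection{Rescaling}\label{sec:rescale}

The \emph{density} of a vector $z\ge0$ in a matroid $M$ is
\[
d_M(z)=z(N_M)/r_M(N_M).
\]
We call $z$ \emph{balanced} in $M$ if it is $d_M(z)$-light in $M$. In that case
$z_e\le d_M(z)$ for all $e\in N_M$. Suppose that every element lies in exactly $k$ pieces
of a system, and that $z$ is balanced in every piece. The \emph{congestion} of an element
$e$ is then
\begin{equation}\label{eq:cong}
h_e(z)=\sum_{M:\,e\in N_M}d_M(z)-(k-1)z_e\ \ge\ z_e .
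\end{equation}
If all pieces have rank one, then $h_e(z)$ is an upper bound on the mass of the closed
neighborhood of $e$ in the conflict graph. As in the Caro--Wei bound, the last phase will
give $e$ the share $z_e/h_e(z)$. The goal of the present phase is to make this share at
least $y_e/\alpha$.

\begin{lemma}\label{lem:rescale}
Let $y$, $B$, and $\cR$ be as in Lemma~\ref{lem:sparse}. There are a vector
$z\in\R^B_{>0}$ and a refinement $\cR'$ of $\cR$ on $B$ such that $z$ is balanced in every
piece of $\cR'$, and the congestions in $\cR'$ satisfy $z_e/h_e(z)\ge y_e/\alpha$ for all
$e\in B$.
\end{lemma}

We need some facts about principal partitions. Let $M$ be a matroid, and let $z\ge0$.
Choose an inclusionwise maximal nonempty set $F$ that maximizes $z(F)/r_M(F)$. This set is
a flat. If $F\ne N_M$, split $M$ along $F$ and continue in $M/F$. The vector $z$ is
balanced in each of the resulting pieces. If they have ranks $r_1,\dots,r_s$ and
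densities $d_1,\dots,d_s$, in the order of their creation, then $d_1\ge\dots\ge d_s$ by
Lemma~\ref{lem:refine}(ii). Let $\ell_M(z)\in\R^{N_M}$ assign to each element the density
of its piece. For $v,z\in\R^{N_M}$, define
\[
g_M(v)=\max_{u\in P(M)}\sum_eu_ev_e^2,\qquad
\Psi_M(z)=\sup_{v\ge0}\ \bigl(2\,z\cdot v-g_M(v)\bigr).
\]
Since $g_M(v)\ge\max_ev_e^2$, the convex function $\Psi_M$ is finite everywhere, and hence
continuous. The next lemma is standard, and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:principal}
Let $z\ge0$ and $\ell=\ell_M(z)$. The supremum defining $\Psi_M(z)$ is attained at
$v=\ell$, and $\Psi_M(z)=z\cdot\ell=g_M(\ell)=\sum_jr_jd_j^2$. In particular,
$\ell_e^2\le\Psi_M(z)$ for all $e\in N_M$.
\end{lemma}

The following inequality is where we gain over the coefficient $k$. Here $\Psi_M(z)$ and
$\ell_M(z)$ refer to the restriction of $z$ to $N_M$.

\begin{lemma}\label{lem:spectral}
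Let $y$, $B$, and $\cR$ be as in Lemma~\ref{lem:sparse}, and put
$\tau=(k-1)/(k-1+\beta k)$. Then every $z\in\R^B_{\ge0}$ satisfies
\[
\sum_{M\in\cR}\Psi_M(z)-(k-1)\sum_{e\in B}z_e^2\ \le\ (k-\tau)\sum_{e\in B}z_e^2/y_e .
\]
\end{lemma}

\begin{proof}
Write $z_e=y_ef_e$ and $Y=\sum_ey_ef_e^2=\sum_ez_e^2/y_e$, and let $\ell_{M,e}$ be the
$e$-th coordinate of $\ell_M(z)$. Fix $M\in\cR$. As $y$ is $1$-light in $M$,
Lemma~\ref{lem:principal} gives $\sum_{e\in N_M}y_e\ell_{M,e}^2\le\Psi_M(z)$. It also
gives $\sum_{e\in N_M}y_ef_e\ell_{M,e}=\Psi_M(z)$. Therefore
\[
\sum_{e\in N_M}y_e(f_e-\ell_{M,e})^2\le\sum_{e\in N_M}y_ef_e^2-\Psi_M(z).
\]
Let $V\ge0$ be the sum of the left-hand sides over all $M\in\cR$. Each element lies in
exactly $k$ pieces, so
\begin{equation}\label{eq:var}
\sum_{M\in\cR}\Psi_M(z)\le kY-V .
\end{equation}

By Lemma~\ref{lem:sparse}(ii) and the max-flow min-cut theorem, the elements can be
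assigned fractionally to pieces containing them so that each piece receives at most
$\beta$. That is, there are numbers $\pi_{e,M}\in[0,1]$, for $e\in N_M$, with
$\sum_M\pi_{e,M}=1$ and $\sum_e\pi_{e,M}\le\beta$. By Lemma~\ref{lem:principal} and
\eqref{eq:var},
\begin{equation}\label{eq:own}
\sum_{e,M}\pi_{e,M}\,\ell_{M,e}^2\le\beta\sum_{M\in\cR}\Psi_M(z)\le\beta kY .
\end{equation}
Now fix $e\in N_M$, and write $\ell=\ell_{M,e}$. The AM--GM inequality gives
\begin{align*}
(k-1)z_e^2+\frac{\tau^2\ell^2}{k-1}+y_e(f_e-\ell)^2
&\ge y_e\bigl(2\tau f_e\ell+(f_e-\ell)^2\bigr)\\
&=y_e\bigl(\ell-(1-\tau)f_e\bigr)^2+(2\tau-\tau^2)\,y_ef_e^2\\
&\ge(2\tau-\tau^2)\,y_ef_e^2 .
\end{align*}
Multiply by $\pi_{e,M}$, sum over all pairs $(e,M)$, and use \eqref{eq:own}. We obtain
\[
(k-1)\sum_ez_e^2+V\ge\Bigl(2\tau-\tau^2\Bigl(1+\frac{\beta k}{k-1}\Bigr)\Bigr)Y=\tau Y .
\]
Together with \eqref{eq:var}, this proves the lemma.\qed
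\end{proof}

\begin{proofof}{Lemma~\ref{lem:rescale}}
We have $\frac{k-1}{2k-1}-\tau\le\eps\frac{k(k-1)}{(2k-1)^2}<\eps$, so $k-\tau<\alpha$. By
Lemma~\ref{lem:spectral}, the continuous function
\[
H(z)=\sum_{M\in\cR}\Psi_M(z)-\sum_{e\in B}\Bigl(k-1+\frac{\alpha}{y_e}\Bigr)z_e^2+2z(B)
\]
tends to $-\infty$ as $\|z\|\to\infty$ in $\R^B_{\ge0}$. Let $z$ be a maximizer over this
orthant, and put $\ell_M=\ell_M(z)$.

Define $\widetilde H(z')$ by replacing each term $\Psi_M(z')$ of $H(z')$ with
$2\,z'\cdot\ell_M-g_M(\ell_M)$. Then $\widetilde H\le H$, with equality at $z$ by
Lemma~\ref{lem:principal}. So $z$ also maximizes $\widetilde H$ over the orthant. The
function $\widetilde H$ is a separable, strictly concave quadratic, and its unconstrained
maximizer is positive. It follows that
\[
\Bigl(k-1+\frac{\alpha}{y_e}\Bigr)z_e=1+\sum_{M:\,e\in N_M}\ell_{M,e}\qquad\forall e\in B,
\]
and in particular $z_e>0$.

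Let $\cR'$ consist of the pieces of the principal partitions of all $M\in\cR$ with respect
to $z$. The last display says that $h_e(z)=\alpha z_e/y_e-1$ in $\cR'$. Since
$h_e(z)\ge z_e>0$, we get $z_e/h_e(z)\ge y_e/\alpha$.
\end{proofof}

\subsection{Rounding with floating densities}

In the last phase, the mass of a piece is allowed to change. We only keep $z$ balanced,
and we split a piece when a flat becomes as dense as the whole piece. Such a split
changes no congestion. Between splits, all congestions are linear in $z$. Put
$K_0=16k(k+1)(16k^2)^{4k}$.

\begin{lemma}\label{lem:float}
Let $\cR$ be a system on $B\subseteq N$ in which every element of $B$ lies in exactly $k$
pieces, and let $z\in\R^B_{>0}$ be balanced in every piece. Let $\varphi\in\R^N$ satisfy
$\varphi_e\le z_e/h_e(z)$ for $e\in B$ and $\varphi_e=0$ for $e\notin B$. Suppose that
$\one-\varphi$ is $\mu_M$-light in each matroid $M$ of a $k$-system $\cS$ on $N$. Then
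there is a set $I\subseteq B$, independent in every piece of $\cR$, such that
$N\setminus I$ is $(\mu_M+kK_0)$-light in each $M\in\cS$.
\end{lemma}

\begin{proof}
We define a $K_0$-walk with $a=\one-\varphi$, which also updates $z$, $B$, and $\cR$. Fix
the constants $s_e=1/h_e(z)$, computed from the initial data, and put
\[
\Phi_e(z)=2s_ez_e-s_e^2\,z_e\,h_e(z).
\]
Initially $\Phi_e(z)=z_e/h_e(z)$. As long as $z$ is nonnegative and balanced,
\eqref{eq:cong} gives $\Phi_e(z)\le2s_ez_e-s_e^2z_e^2\le1$. We maintain that $z$ is
balanced in every piece, that $\varphi_e\le\Phi_e(z)$ for $e\in B$, and that
$\varphi_e\le0$ for $e\notin B$. In particular, $a\ge0$.

\paragraph{Cleaning up.}
At the start, and after each round, the walk does the following.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Delete from $B$, and from all pieces, the elements with $z_e=0$.
\item While some piece $M$ has a proper flat $F$ with $z(F)=d_M(z)\,r_M(F)$, split $M$
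along $F$.
\item Let $L$ be the set of elements that lie in some piece with at least two elements.
\end{enumerate}
A deleted element has $\varphi_e\le\Phi_e(z)=0$. If $d_M(z)>0$, then balance implies that
the support of $z$ spans $M$, so (a) changes neither the rank nor the density of $M$. If
$d_M(z)=0$, then $M$ disappears. In (b), both parts have density $d_M(z)$, and $z$ is
balanced in both by Lemma~\ref{lem:refine}(ii). Thus $h_e(z)$ and $\Phi_e(z)$ are unchanged
for all surviving elements, and the invariants are preserved. The set $L$ can only shrink.

\paragraph{The space of moves.}
Suppose that $L\ne\emptyset$. Take a maximal family of disjoint pairs of elements such
that each pair is contained in some piece, and let $p$ be the number of pairs. Each piece
contains at most one unpaired element, and each unpaired live element shares a piece with
a paired one. Hence $|L|\le2p+2kp$.

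The \emph{degree} of a piece is the number of pairs that meet it. Put $D_j=(16k^2)^j$. For
$0\le j<4k$, call a pair \emph{$j$-clean} if it meets no piece with degree in
$(D_j,D_{j+1}]$. A pair meets at most $2k$ pieces, so it is $j$-clean for at least half of
the values of $j$. Fix a value $j$ for which at least $p/2$ pairs are $j$-clean. Call a
piece \emph{small} if its degree is at most $D_j$, and \emph{large} if its degree exceeds
$D_{j+1}$.

Greedily select $j$-clean pairs so that no small piece meets two selected pairs. Each
selection uses up at most $2kD_j$ pairs, so we select at least $p/(4kD_j)$. The number of
large pieces is at most $2kp/D_{j+1}=p/(8kD_j)$. Let $W$ be the space of linear
combinations $w$ of the vectors $\one_{\{e\}}-\one_{\{f\}}$, over the selected pairs
$\{e,f\}$, that satisfy $w(N_M)=0$ for every large piece $M$. Then
\[
\dim W\ge\frac{p}{8kD_j}\ge\frac{|L|}{K_0}.
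\]

\paragraph{Convexity.}
We claim that $t\mapsto\Phi_e(z+tw)$ is convex for all $w\in W$ and $e\in B$. This
function is a polynomial of degree at most two, in which the coefficient of $t^2$ is
\begin{equation}\label{eq:second}
s_e^2\,w_e\Bigl((k-1)w_e-\sum_{M:\,e\in N_M}\frac{w(N_M)}{r_M(N_M)}\Bigr).
\end{equation}
The claim is clear if $w_e=0$. Otherwise $e$ belongs to a selected pair $\{e,f\}$, and each
piece $M$ containing $e$ is small or large. If $M$ is large, then $w(N_M)=0$. If $M$ is
small, then it meets no other selected pair, so $w(N_M)=0$ when $f\in N_M$, and
$w(N_M)=w_e$ when $f\notin N_M$. At least one of the $k$ pieces containing $e$ also
contains $f$, and all ranks are at least $1$. The sum in \eqref{eq:second} is therefore
$\theta w_e$ for some $\theta\in[0,k-1]$. So \eqref{eq:second} is nonnegative, as claimed.

\paragraph{A round.}
Given $w\in W$, let $\dot\varphi_e$ be the derivative of $\Phi_e(z+tw)$ at $t=0$ for
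$e\in B$, and let $\dot\varphi_e=0$ for $e\notin B$. The vector $\dot\varphi$ depends
linearly on $w$. It is supported on $L$, because an element of $B\setminus L$ lies only in
singleton pieces and has $w_e=0$. We move to $z+tw$ and $\varphi+t\dot\varphi$, so
$\dot a(w)=-\dot\varphi$. By convexity, the invariant $\varphi_e\le\Phi_e(z)$ is preserved.

The limit $t_w$ is the largest $t$ for which $z+tw$ is nonnegative and balanced in every
piece. These conditions are linear inequalities in $t$. After the clean-up, $z$ is positive
and all proper flats are slack, so $t_w>0$. Also $t_w<\infty$, because a nonzero $w\in W$
has a negative coordinate. A round with $t=t_w$ is followed by a deletion or a split, so
there are finitely many such rounds. We have thus defined a $K_0$-walk, and we steer it
with Lemma~\ref{lem:steer}.

When the walk ends, every piece is a loopless matroid on one element. Let $I$ be the final
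set $B$. It is independent in all final pieces, and hence in all pieces of the initial
system. For $e\notin I$ we have $\varphi_e\le0$, that is, $a_e\ge1$. So
$\one_{N\setminus I}\le\min\{a,\one\}$, and Lemma~\ref{lem:steer} completes the proof.\qed
\end{proof}

\begin{proofof}{Theorem~\ref{thm:round}}
Obtain $y$ and $\cR$ from Lemma~\ref{lem:sparse}, and then $z$ and $\cR'$ from
Lemma~\ref{lem:rescale}. Apply Lemma~\ref{lem:float} to $\cR'$ and $z$, with
$\varphi=y/\alpha$ and $\mu_M=\lambda_M+2k/\eps$. Since $\cR'$ is a refinement of
$\{M_1,\dots,M_k\}$, the resulting set $I$ is independent in $M_1,\dots,M_k$. Property (ii)
holds with $C_k=2k+kK_0$.
\end{proofof}

\section{Further applications and extensions}

The system $\cS$ in Theorem~\ref{thm:round} need not be related to $M_1,\dots,M_k$. Taking
matroids of rank one gives a common independent set that represents each of many
prescribed groups in proportion to its fractional value.

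\begin{corollary}\label{cor:fair}
Let $x\in P(M_1)\cap\dots\cap P(M_k)$ and $0<\eps\le1$. Let $A_1,\dots,A_q$ be nonempty
subsets of $N$ such that each element lies in at most $k$ of them. Then there is a common
independent set $I$ with
\[
|I\cap A_j|\ge\frac{x(A_j)}{\alpha_k+\eps}-\frac{C_k}{\eps}\qquad\text{for }j=1,\dots,q.
\]
\end{corollary}

\begin{proof}
Let $\cS$ consist of the uniform matroids of rank one on the sets $A_j$, with
$\lambda_j=|A_j|-x(A_j)/(\alpha_k+\eps)$. Theorem~\ref{thm:round} gives
$|A_j\setminus I|\le\lambda_j+C_k/\eps$.\qed
\end{proof}

The additive error depends neither on $q$ nor on $|N|$. One can also apply
Lemma~\ref{lem:float} directly to $z=x$ on its support, using the principal partitions of
the $M_i$. All densities are then at most $1$, so $h_e(x)\le k-(k-1)x_e$. In the setting of
Corollary~\ref{cor:fair}, this gives a common independent set $I$ with
\[
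|I\cap A_j|\ge\sum_{e\in A_j}\frac{x_e}{k-(k-1)x_e}-kK_0\qquad\text{for }j=1,\dots,q.
\]
The summands are the marginals obtained in~\cite{AAZ21} for hypergraph matchings.

Finally, the derivation of Theorem~\ref{thm:color} from Theorem~\ref{thm:round} does not
use the particular value of $\alpha_k$. A version of Theorem~\ref{thm:round} with $k-1$ in
place of $\alpha_k$ would therefore prove \eqref{conjB} up to an error of
$O_k(\Delta^{2/3})$. We leave this open.

\appendix

\section{Omitted proofs}\label{app}

\begin{proofof}{Lemma~\ref{lem:refine}}
Write $r=r_M$. The rank of $T\subseteq N_M\setminus F$ in $M/F$ is $r(T\cup F)-r(F)$.

For (i), let $T\subseteq N_M$. The two hypotheses and submodularity give
\[
a(T)=a(T\cap F)+a(T\setminus F)
\le\lambda\bigl(r(T\cap F)+r(T\cup F)-r(F)\bigr)\le\lambda r(T).
\]
For (ii), the statement about $M|F$ is immediate. If $T\subseteq N_M\setminus F$, then
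\[
a(T)=a(T\cup F)-\lambda r(F)\le\lambda\bigl(r(T\cup F)-r(F)\bigr),
\]
which is the statement about $M/F$.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:principal}}
The $j$-th piece has $z$-mass $r_jd_j$, so $z\cdot\ell=\sum_jr_jd_j^2$. The union of the
first $j$ pieces has rank $r_1+\dots+r_j$ in $M$, and the densities are nonincreasing.
Hence the greedy algorithm for a maximum-weight independent set shows that
$g_M(\ell)=\sum_jr_jd_j^2$ as well.

Put $u_e=z_e/\ell_e$ if $\ell_e>0$, and $u_e=0$ otherwise. Since $z$ is balanced in each
piece, $u$ is $1$-light in each piece. So $u\in P(M)$ by Lemma~\ref{lem:refine}(i). For
every $v\ge0$, we obtain
\[
2\,z\cdot v=\sum_e2u_e\ell_ev_e\le\sum_eu_e\ell_e^2+\sum_eu_ev_e^2\le g_M(\ell)+g_M(v).
\]
Thus $2\,z\cdot v-g_M(v)\le g_M(\ell)$, with equality for $v=\ell$. The last assertion of
the lemma holds because every $r_j$ is at least $1$.
\end{proofof}

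\end{document}
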